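\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\stab}{\mathrm{stab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title{Acylindrical hyperbolicity from hyperplane stabilisers: a general criterion and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When do small intersections of hyperplane stabilisers force a group acting on a CAT(0) cube complex to be acylindrically hyperbolic? We show that one pair of hyperplanes is enough, provided that the complex has no infinite family of pairwise transverse hyperplanes: if some element skewers two hyperplanes whose stabilisers have finite intersection, then the group is virtually acylindrically hyperbolic or virtually cyclic. This frees Genevois's theorem on actions which are acylindrical on the hyperplanes from its assumptions of uniformity, essentiality and finite dimension. Next, we show that the remaining assumption on the complex cannot be dropped. We construct a finitely generated group which contains a malnormal codimension-one subgroup, free of rank four, and all of whose proper quotients are cyclic. It is not virtually acylindrically hyperbolic, which answers two questions of Genevois in the negative.
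\end{abstract}

\tableofcontents

\section{Introduction}

A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osi16}. Checking this usually means counting the elements which almost fix two distant points. For trees, Minasyan and Osin \cite{MO15} showed that it is enough to look at the exact stabiliser of a single pair of vertices. The purpose of this article is to determine how far this principle extends to CAT(0) cube complexes.

Let us review what is known. An isometry $g$ \emph{skewers} a pair of hyperplanes $(J_1,J_2)$ if $g^nA_1 \subsetneq A_2 \subsetneq A_1$ for some $n \geq 1$ and some halfspaces $A_1,A_2$ bounded by $J_1,J_2$. Genevois \cite[Theorem 2]{Gen16} proved that $g$ is a WPD contracting isometry exactly when it skewers a pair of \emph{well-separated} hyperplanes whose stabilisers have finite intersection. The group is then acylindrically hyperbolic or virtually cyclic by \cite{BBF}. Chatterji and Martin \cite[Theorem 1.1]{CM} need no separation hypothesis on the two hyperplanes, but they require an essential and non-elementary action on an irreducible finite-dimensional complex.

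One can instead control all distant pairs. An action is \emph{non-uniformly acylindrical on the hyperplanes} if there is an $R$ such that $\stab(J_1) \cap \stab(J_2)$ is finite whenever at least $R$ hyperplanes separate $J_1$ and $J_2$. It is \emph{acylindrical on the hyperplanes} if these intersections also have bounded cardinality. The main theorem of \cite{Gen16} on such actions \cite[Theorem 4]{Gen16} says that a group acting essentially and acylindrically on the hyperplanes of a finite-dimensional complex is virtually acylindrically hyperbolic or virtually cyclic. In infinite dimension, related results are available for complexes which are hyperbolic in the $\ell_\infty$-metric \cite{GenCone}. Three questions are left open in \cite{Gen16}:
\begin{itemize}
\item[(Q1)] What happens if the acylindricity on the hyperplanes is non-uniform?
\item[(Q2)] Must a group with a malnormal codimension-one subgroup be acylindrically hyperbolic or virtually cyclic?
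\item[(Q3)] The same conclusion holds, up to finite index, for a finitely generated codimension-one subgroup with uniformly finite height and bounded packing \cite[Proposition 6]{Gen16}. Can bounded packing be removed?
\end{itemize}

We call a family of pairwise transverse hyperplanes a \emph{clique}. A complex with no infinite clique may be infinite-dimensional, even at a single vertex. Our first main theorem is the following.

\begin{thm}\label{thm:main}
Let $G$ be a group acting on a CAT(0) cube complex. Suppose that some element skewers a pair $(J_1,J_2)$ such that $\stab(J_1) \cap \stab(J_2)$ is finite, and that the orbit $GJ_1$ contains no infinite clique. Then $G$ is virtually acylindrically hyperbolic or virtually cyclic.
\end{thm}

The two hyperplanes need not be well-separated, the complex may be reducible, and the action may be inessential or fix a point at infinity. As in \cite{Gen16}, we pass to a finite-index subgroup in order to preserve a factor of a product. This is unnecessary when $GJ_1$ is not a union of two non-empty mutually transverse families; we do not try to avoid it in general. With this proviso, the next statement answers (Q1).

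\begin{thm}\label{thm:acyl}
Let $G$ be a group acting with unbounded orbits on a CAT(0) cube complex with no infinite clique. If the action is non-uniformly acylindrical on the hyperplanes, then $G$ is virtually acylindrically hyperbolic, virtually cyclic, or locally finite.
\end{thm}

All three cases occur already for trees; see \cite[Section 5]{Gen16} for the last one. Remark \ref{rem:uniform} explains how to recover \cite[Theorem 4]{Gen16}.

Let $G$ be finitely generated. A subgroup $H$ has \emph{codimension one} if the Schreier graph $H \backslash G$ has at least two ends. It has \emph{finite height} if, for some $n$, the intersection $\bigcap_{i=1}^n g_iHg_i^{-1}$ is finite whenever the cosets $g_iH$ are distinct. We say that it has \emph{finite packing} if, for every $D$, any family of cosets of $H$ which are pairwise at distance at most $D$ is finite. Bounded packing \cite{HW09} asks in addition for a bound on the size of these families.

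\begin{cor}\label{cor:codim}
A finitely generated group which contains a finitely generated codimension-one subgroup with finite height and finite packing is virtually acylindrically hyperbolic or virtually cyclic.
\end{cor}

The statement one would really like is Theorem \ref{thm:main} or \ref{thm:acyl} with no assumption on the complex. Our second main theorem shows that it is false, even if distinct hyperplanes have no common stabiliser at all.

\begin{thm}\label{thm:example}
There exist a finitely generated group $G$ and a subgroup $H$ such that:
\begin{itemize}
\item[(i)] $H$ is free of rank four, malnormal, and of codimension one;
\item[(ii)] $G$ acts essentially on a CAT(0) cube complex, with one orbit of hyperplanes, so that some element skewers a pair of hyperplanes and the stabilisers of any two distinct hyperplanes intersect trivially;
\item[(iii)] every proper quotient of $G$ is cyclic, and no finite-index subgroup of $G$ is acylindrically hyperbolic.
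\end{itemize}
\end{thm}

Thus both (Q2) and (Q3) have a negative answer. The group $G$ is not finitely presented and the complex is not locally finite. We do not know what happens under either of these additional assumptions.

The paper is organised as follows. Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:ss} we find strongly separated hyperplanes without a bound on the dimension, adapting the strategy of Caprace and Sageev \cite[Section 5]{CS11}. Theorem \ref{thm:main} is proved in Section \ref{sec:criterion}, and Theorem \ref{thm:acyl} and Corollary \ref{cor:codim} in Section \ref{sec:acyl}. Section \ref{sec:example}, which is independent of these three sections, contains the proof of Theorem \ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Halfspaces.}
We refer to \cite{Sag95,CS11} for background on CAT(0) cube complexes. A halfspace $A$ is viewed as a set of vertices. We write $A^*$ for its complement and $\partial A$ for its hyperplane. The hyperplanes $\partial A$ and $\partial B$ are transverse if and only if each of $A,A^*$ meets each of $B,B^*$. The following facts will be used freely.
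\begin{itemize}
\item Only finitely many halfspaces contain one given vertex and miss another. In particular, only finitely many lie between two nested halfspaces.
\item Two halfspaces which meet, and which both miss some vertex, are nested or have transverse hyperplanes.
\item A hyperplane transverse to $\partial B$ and $\partial C$ is transverse to every hyperplane separating the halfspace $B$ from the halfspace $C$.
\end{itemize}
The distance $d_\infty(x,y)$ is the largest number of pairwise disjoint hyperplanes separating the vertices $x$ and $y$. A group with bounded orbits stabilises a cube.

\begin{lemma}\label{lem:between}
Let $C \subseteq B \subseteq A$ be halfspaces. Then $\stab(\partial A) \cap \stab(\partial C)$ has a finite-index subgroup which stabilises $\partial B$.
\end{lemma}

\begin{proof}
This group permutes the finite set made of $\partial A$, $\partial C$ and the hyperplanes separating them, and $\partial B$ belongs to this set.
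\end{proof}

\paragraph{Cubulations.}
A group acting on a space with walls acts on a CAT(0) cube complex whose halfspaces are those of the walls, with the same inclusions \cite{Sag95,Nic04}. Applied to a set $\mathcal{W}$ of hyperplanes of $X$, this gives the \emph{restriction quotient} $X(\mathcal{W})$. We say that $X$ is \emph{irreducible} if the graph on its hyperplanes, in which non-transverse hyperplanes are adjacent, is connected.

\paragraph{Contracting isometries.}
Two disjoint hyperplanes are \emph{strongly separated} if no hyperplane is transverse to both. The next statement combines \cite[Theorem 2]{Gen16} with \cite[Theorem H]{BBF}. It holds in any dimension.

\begin{thm}\label{thm:WPD}
Let $G$ act on a CAT(0) cube complex. If some element skewers a pair of strongly separated hyperplanes whose stabilisers have finite intersection, then $G$ is acylindrically hyperbolic or virtually cyclic.
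\end{thm}

\paragraph{Dehn fillings.}
A hyperbolic group is hyperbolic relative to any malnormal quasiconvex subgroup \cite[Theorem 7.11]{Bow12}. Conversely, a group which is hyperbolic relative to a finitely generated free subgroup is hyperbolic, and this subgroup is malnormal and quasiconvex \cite{Osi06}.

\begin{thm}\label{thm:filling}
Let $G$ be a hyperbolic group, $P$ an infinite proper malnormal quasiconvex subgroup, and $E \subset G$ a finite set. There is a finite set $\Phi \subset P \setminus \{1\}$ such that, for every $N \lhd P$ disjoint from $\Phi$, the following hold in $\bar{G}=G/\ncl{N}$:
\begin{itemize}
\item[(i)] $\bar{P}=P/N$ embeds in $\bar{G}$, and $\bar{G}$ is hyperbolic relative to $\bar{P}$;
\item[(ii)] if $x,x' \in E$ and $x' \notin PxP$, then $\bar{x}' \notin \bar{P}\bar{x}\bar{P}$.
\end{itemize}
\end{thm}

Item (i) is \cite[Theorem 1.1]{Osi07}. Item (ii) is a special case of the theorem of Groves and Manning on multi-cosets \cite[Section 6]{GM23}: if $Q_1,\ldots,Q_n$ are full relatively quasiconvex subgroups and $1 \notin p_1Q_1 \cdots p_nQ_n$, then this set misses the kernel of every sufficiently long $\{Q_1,\ldots,Q_n\}$-filling. One applies it to $x'^{-1}PxP$, noting that every filling is a $P$-filling.

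\section{Strongly separated hyperplanes}\label{sec:ss}

Throughout this section, $X$ is an irreducible CAT(0) cube complex which is not a point and has no infinite clique. We suppose that a group $G$ acts on $X$ in such a way that
\begin{equation}\tag{$\ast$}
\text{for any halfspaces $B,C$, there is $f \in G$ with $fB \subsetneq C$.}
\end{equation}
The result of the section is:

\begin{prop}\label{prop:ss}
There are halfspaces $E' \subsetneq E$ whose hyperplanes are strongly separated.
\end{prop}

In finite dimension this follows from \cite[Proposition 5.1]{CS11}. The point is that cliques of maximal size can be replaced by cliques which are maximal for inclusion. Any non-empty collection of cliques has a maximal member, because the union of an infinite ascending chain would be an infinite clique.

\begin{lemma}\label{lem:side}
For every halfspace $C$ and every hyperplane $J$, some halfspace $C' \subseteq C$ lies on one side of $J$.
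\end{lemma}

\begin{proof}
Fix $C$, and call $J$ \emph{bad} if the conclusion fails. A bad hyperplane $J$ is transverse to $\partial C'$ for every halfspace $C' \subseteq C$. Indeed, otherwise either $C'$ lies on one side of $J$, or $C'$ contains a halfspace of $J$, and both cases contradict badness.

Call a clique \emph{small} if there is a halfspace which contains a halfspace of each of its members. Fix a maximal small clique $\mathcal{Q}$. Its translates are also maximal small cliques.

Suppose that $J$ is bad, and that $J'$ is neither bad nor transverse to $J$. Then there is a halfspace $C' \subseteq C \cap D$, where $D$ is a halfspace of $J'$. Both halfspaces of $J$ meet $C'$, hence meet $D$. As $J$ is not transverse to $J'$, one of them is contained in $D$. By $(\ast)$, there is a translate $f\mathcal{Q}$ each member of which bounds a halfspace contained in $C'$. These members are transverse to $J$. So $f\mathcal{Q} \cup \{J\}$ is a clique, and it is small thanks to $D$. This contradicts maximality.

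By irreducibility, either all hyperplanes are bad or none is. Since $\partial C$ is not bad, none is.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ss}]
Call a non-empty clique \emph{separating} if there are two halfspaces which are separated by each of its members. A single hyperplane is such a clique. Let $\mathcal{Q}$ be a maximal separating clique, and let $B,C$ be halfspaces that it separates. By $(\ast)$, choose $f$ with $fB^* \subsetneq C$. Then
$$fC \subseteq fB^* \subsetneq C \subseteq B^* \quad \text{and} \quad B \subseteq C^* \subseteq fB.$$
In particular, every member of $\mathcal{Q} \cup f\mathcal{Q}$ separates $B$ from $fC$. We claim that $E=B^*$ and $E'=fC$ are as required.

Suppose that $J$ is transverse to $\partial B$ and to $f\partial C$. Then it is transverse to every member of $\mathcal{Q} \cup f\mathcal{Q}$. By Lemma \ref{lem:side}, there are halfspaces $B' \subseteq B$ and $C' \subseteq fC$, each lying on one side of $J$. They lie on the same side, for otherwise $\mathcal{Q} \cup \{J\}$ would be separating. By Lemma \ref{lem:side} again, the other side of $J$ contains a halfspace $D$ with $D \subseteq C$ or $D \subseteq C^*$. In the first case, $\mathcal{Q} \cup \{J\}$ separates $B'$ from $D$. In the second case, $f\mathcal{Q} \cup \{J\}$ separates $D$ from $C'$. This contradicts the maximality of $\mathcal{Q}$ or of $f\mathcal{Q}$.
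\end{proof}

\section{The criterion}\label{sec:criterion}

Before proving Theorem \ref{thm:main}, we deal with the situation in which $(\ast)$ fails.

\begin{lemma}\label{lem:elementary}
Let $G$ act on a CAT(0) cube complex with no infinite clique. Suppose that a halfspace $A$ and an element $g$ satisfy $gA \subsetneq A$, and that $\stab(A) \cap \stab(gA)$ is finite. If the translates of $A$ pairwise meet, then $\langle g \rangle$ has finite index in $G$.
\end{lemma}

\begin{proof}
Fix a vertex $x \notin A$, and let $\mathcal{U}$ be the set of translates of $A$ which miss $x$. Two members of $\mathcal{U}$ are nested or have transverse hyperplanes. So every infinite subset of $\mathcal{U}$ contains two distinct nested members.

The $\stab(A)$-orbit of $gA$ lies in $\mathcal{U}$. No two of its members are nested, because the number of halfspaces between a member and $A$ is the same for all of them. Hence this orbit is finite, and therefore $\stab(A)$ is finite.

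Set $U=\{f \in G \mid x \notin fA\}$. For $k \in G$, the set $kU \triangle U$ consists of the $f$ such that $fA$ contains exactly one of $x$ and $kx$, so it is finite. Put $F=gU \triangle U$. We claim that $U \subseteq \langle g \rangle F$. If $f \in U \setminus \langle g \rangle F$, then $g^nf \in U$ for every $n \in \Z$. With $B=fA$, the halfspaces $g^nB$ are distinct members of $\mathcal{U}$, so $g^mB \supsetneq B$ for some $m$. Then the infinitely many halfspaces $g^{jm}B$, $j \geq 0$, contain $B$ and miss $x$. This is impossible, and the claim follows.

Now let $k \in G$. Since $g^n \in U$ for $n \geq 0$, we have $kg^n \in U \subseteq \langle g \rangle F$ for all large $n$. So two of the cosets $\langle g \rangle kg^n$ coincide, and consequently $\langle g \rangle kg^n=\langle g \rangle k$ for arbitrarily large $n$. Hence $k \in \langle g \rangle F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
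Replace the skewering element by a power and apply Lemma \ref{lem:between}. We obtain $g \in G$ and a halfspace $A$ of $J_1$ such that $gA \subsetneq A$ and $\stab(\partial A) \cap \stab(g\partial A)$ is finite.

Consider the graph on $GJ_1$ in which non-transverse hyperplanes are adjacent. Choosing one vertex in each component gives a clique, so there are finitely many components. Let $\mathcal{W}$ be the component of $J_1$. Its stabiliser $\dot{G}$ has finite index, is transitive on $\mathcal{W}$, and contains $g$. From now on we work with the action of $\dot{G}$ on the restriction quotient associated to $\mathcal{W}$, which is irreducible and has no infinite clique.

If the translates of $A$ pairwise meet, or those of $A^*$ do, then $\dot{G}$ is virtually cyclic by Lemma \ref{lem:elementary}, applied to $(A,g)$ or to $(A^*,g^{-1})$. Otherwise, $A^*$ contains a translate of $A$ and $A$ contains a translate of $A^*$. Every halfspace is a translate of $A$ or $A^*$, and each of these strictly contains a translate of itself. So $(\ast)$ holds.

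Let $E' \subsetneq E$ be given by Proposition \ref{prop:ss}. After a translation, we may assume that $E \subseteq gA$. A hyperplane transverse to $\partial A$ and $\partial E'$ would be transverse to $\partial E$, so $\partial A$ and $\partial E'$ are strongly separated. Their stabilisers have finite intersection by Lemma \ref{lem:between}, since $E' \subseteq gA \subseteq A$. Finally, $(\ast)$ gives an element $f$ with $fA \subsetneq E'$, and $f$ skewers $(\partial A,\partial E')$. By Theorem \ref{thm:WPD}, $\dot{G}$ is acylindrically hyperbolic or virtually cyclic.
\end{proof}

\section{Acylindricity on the hyperplanes and packing}\label{sec:acyl}

To apply Theorem \ref{thm:main}, we need skewering elements. They come from a compactness argument of the kind used to find invariant cubes in compact median graphs \cite{Tar96}.

\begin{lemma}\label{lem:chain}
Let a countable group $G$ act with unbounded orbits on a CAT(0) cube complex with no infinite clique, and let $x$ be a vertex. There are halfspaces $A_1 \supsetneq A_2 \supsetneq \cdots$ which meet $Gx$ and miss $x$. If $G$ is finitely generated, then $gA \subsetneq A$ for some halfspace $A$ and some $g \in G$.
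\end{lemma}

\begin{proof}
Let $K$ be the closure of $Gx$ in the compact space of all choices of one halfspace for each hyperplane. For $\xi \in K$, let $\mathcal{D}(\xi)$ be the set of halfspaces chosen by $\xi$ which miss $x$. They meet $Gx$, and any two are nested or have transverse hyperplanes. If some $\mathcal{D}(\xi)$ is infinite, it contains an infinite chain by Ramsey's theorem. Each member of this chain is contained in only finitely many others, so the chain is a decreasing sequence as required.

Suppose instead that every $\mathcal{D}(\xi)$ is finite. Then $K$ consists of vertices. It is countable, because only countably many halfspaces meet $Gx$ and miss $x$. The last non-empty Cantor--Bendixson derivative of the countable compact space $K$ is a finite $G$-invariant set of vertices. This contradicts the unboundedness of the orbits.

If $G$ is finitely generated, the halfspaces which separate two points of $Gx$ form finitely many orbits. So two of the $A_i$ lie in the same orbit.
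\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acyl}]
Let $R$ be the acylindricity constant. If $gA \subsetneq A$ for some $g$ and $A$, then Theorem \ref{thm:main} applies to the pair $(\partial A,g^{R+1}\partial A)$. So assume that this never happens. By Lemma \ref{lem:chain}, every finitely generated subgroup stabilises a cube.

Let $F$ be a finitely generated subgroup, and $x$ a vertex of an $F$-invariant cube. Some countable subgroup of $G$ has unbounded orbits, so Lemma \ref{lem:chain} gives $g \in G$ with $d_\infty(x,gx) \geq 2R+5$. Let $y$ be a vertex of an $\langle F,g \rangle$-invariant cube. Since $d_\infty(y,gy) \leq 1$, we have $d_\infty(x,y) \geq R+2$. A finite-index subgroup of $F$ fixes $x$ and $y$ and stabilises each hyperplane separating them. Two of these hyperplanes are separated by $R$ others, so $F$ is finite.
\end{proof}

\begin{remark}\label{rem:uniform}
Suppose that the complex has finite dimension $d$ and that the intersections of stabilisers in the definition of acylindricity have order at most $N$. In the last paragraph, the subgroup of $F$ fixing $x$ and $y$ has index at most $4^d$. Its orbits on the hyperplanes separating $x$ and $y$ are cliques, so they have size at most $d$. Hence $|F| \leq 4^dd^2N$ for every $F$. Then $G$ is finite, which is absurd. So the locally finite case disappears, and we recover \cite[Theorem 4]{Gen16}.
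\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:codim}]
Let $H \leq G$ be the subgroup. Choose an $H$-invariant set $A \subset G$ whose image in the Schreier graph is infinite, has infinite complement and has finite boundary. Then $G$ acts with unbounded orbits on the cubulation of the translates of the wall $\{A,A^*\}$ \cite{Sag95,NR98}. The stabiliser of this wall preserves the set of edges joining $A$ to $A^*$ in the Cayley graph, so it contains $H$ with finite index.

As in \cite[Section 3]{HW09}, let $W$ be a connected bounded neighbourhood of $H$ containing these edges; it exists because $H$ is finitely generated. Suppose that $W \cap gW=\emptyset$. Then $gW$ misses a side $B$ of the wall, and $W$ misses a side $C$ of its translate by $g$. No edge leaves $B \cap C$, so this set is empty and the two walls are not transverse. Thus transverse hyperplanes correspond to cosets at bounded distance, and finite packing excludes infinite cliques.

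By Lemma \ref{lem:chain}, after conjugating and possibly inverting, we find $g$ with $gA \subsetneq A$. The cosets $g^iH$ are distinct, so $\bigcap_{i=0}^n g^iHg^{-i}$ is finite for large $n$. By Lemma \ref{lem:between}, $\stab(\partial A) \cap \stab(g^n\partial A)$ is finite as well, and Theorem \ref{thm:main} applies.
\end{proof}

\section{A counterexample with a malnormal subgroup}\label{sec:example}

The group of Theorem \ref{thm:example} will be a direct limit of hyperbolic groups, following the familiar scheme of \cite{Ols93,Osi10}. The difficulty is to add relations while keeping $H$ unchanged, malnormal and of codimension one. As in \cite{Wis04}, the walls entering a new relator have to be joined in pairs. This enlarges the stabiliser of a wall. We arrange that all its new generators fix an edge, so that a Dehn filling can push them back into $H$ without disturbing the walls.

\subsection{Admissible groups}

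Let $H$ be the free group on $a,b,s,t$, and set
$$L=\langle a,b \rangle, \qquad G_0=H \ast \langle r \rangle, \qquad u=rtr,$$
where $\langle r \rangle$ is infinite cyclic. For a group $G$ containing $H$, we write $\Omega=G/H$ and denote by $[g]$ the coset $gH$, viewed as a basis vector of $\Z\Omega$. A \emph{cocycle} is a map $c:G \to \Z\Omega$ with $c(gh)=c(g)+gc(h)$. Equivalently, $g \cdot v=gv+c(g)$ is an affine action.

\begin{definition}
A quotient $G$ of $G_0$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $H$ embeds in $G$ as a malnormal subgroup;
\item[(A2)] the elements $1,r,r^{-1},u$ lie in four distinct double cosets of $H$;
\item[(A3)] there is a cocycle $c$ with $c(a)=c(b)=c(r)=0$, $c(s)=[r]$ and $c(t)=[r^{-1}]$.
\end{itemize}
It is \emph{good} if, in addition, $G$ is hyperbolic and $H$ is quasiconvex.
\end{definition}

The free group $G_0$ is good. The direct limit of a sequence of admissible groups, each a quotient of the previous one, is admissible. Indeed, a failure of (A1) or (A2) would be visible at a finite stage. As for (A3), every relation of the limit holds at a finite stage, so the cocycle prescribed on $G_0$ vanishes on it.

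For any set $\Lambda$, we regard $\Z\Lambda$ as a graph, with an oriented edge \emph{labelled} $\lambda$ from $v$ to $v+\lambda$. Let $G$ be admissible. Its affine action on the graph $\Z\Omega$ preserves orientations and permutes the labels. Let $e$ be the edge from $0$ to $[1]$, and $\sigma$ the square with vertices $0,[1],[r],[1]+[r]$. Since $c(rt)=[1]$, the sides of $\sigma$ are
$$e \text{ and } se \ \text{ (labelled $[1]$)}, \qquad re \text{ and } rte \ \text{ (labelled $[r]$)}.$$
Let $Y$ be the square complex whose squares are the translates of $\sigma$. Its edges are the translates of $e$. A \emph{ladder} is a sequence of edges in which any two consecutive ones are opposite sides of a square of $Y$.

\begin{lemma}\label{lem:Y}
The complex $Y$ is connected, and:
\begin{itemize}
\item[(i)] distinct squares have distinct pairs of labels, and none has labels $\{[1],[u]\}$;
\item[(ii)] any two edges with the same label $\omega$ are joined by a ladder, so that their initial vertices have the same $\omega$-coordinate;
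\item[(iii)] the edges of a geodesic in $Y^{(1)}$ have pairwise distinct labels.
\end{itemize}
\end{lemma}

\begin{proof}
The generators $a,b,r,s,rt$ of $G$ send $0$ into $\sigma$, so $Y$ is connected.

(i) An element fixing both $[1]$ and $[r]$ is trivial by (A1). An element exchanging them would give $r^{-1} \in HrH$. A square with labels $\{[1],[u]\}$ would give $u \in Hr^{\pm 1}H$. Both are excluded by (A2).

(ii) The edges labelled $[1]$ are the $he$ with $h \in H$. The generators $a,b$ fix $e$, the edge $se$ is opposite to $e$ in $\sigma$, and $te$ is opposite to $e$ in $r^{-1}\sigma$. The assertion follows.

(iii) Suppose that a geodesic has a subpath $\epsilon p \epsilon'$, where $\epsilon,\epsilon'$ are labelled $\omega$ and no edge of $p$ is. Take a shortest ladder from $\epsilon$ to $\epsilon'$, with $m$ squares. These squares are distinct, so by (i) their labels other than $\omega$ are distinct. Hence the endpoints of $p$ differ in $m$ coordinates, and $p$ has length at least $m$. The $\omega$-coordinate is constant along $p$, so the endpoints of $\epsilon p \epsilon'$ lie on the same side of the ladder. They are therefore at distance at most $m$, a contradiction.
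\end{proof}

\begin{prop}\label{prop:admissible}
Every admissible group satisfies (i) and (ii) of Theorem \ref{thm:example}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Y}(ii), the $[1]$-coordinate takes only the values $0$ and $1$ on $Y$. Let $A$ be the set of vertices where it equals $1$. This set is $H$-invariant, and the edges joining $gA$ to $gA^*$ are exactly those labelled $[g]$. The translates of $\{A,A^*\}$ thus make $Y^{(0)}$ a space with walls, indexed by $G/H$.

We claim that $uA \subsetneq A$. Since $c(u)=[1]$, the edge $ue$ runs from $[1]$ to $[1]+[u]$, so it lies in $A$. By Lemma \ref{lem:Y}(i) and (ii), every edge labelled $[u]$ lies in $A$. By Lemma \ref{lem:Y}(iii), $A^*$ spans a connected subgraph. This subgraph has no edge labelled $[u]$ and contains the vertex $0 \in uA^*$, so $A^* \subseteq uA^*$. As $[1] \in A \setminus uA$, the claim follows.

In the cubulation, the hyperplanes are indexed by $G/H$, so distinct hyperplanes have trivially intersecting stabilisers by (A1). The element $u$ skewers $(\partial A,u\partial A)$. In particular the action is essential.

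Finally, the set $\tilde{A}=\{g \in G \mid g \cdot 0 \in A\}$ is $H$-invariant. Let $x \in \{a,b,r,s,t\}$. If exactly one of $g$ and $gx$ lies in $\tilde{A}$, then $gc(x)$ has non-zero $[1]$-coordinate, so $g \in Hr^{\pm 1}$. Thus the image of $\tilde{A}$ in the Schreier graph has finite boundary. The cosets $Hu^n$ are distinct, and $u^n \in \tilde{A}$ exactly when $n \geq 1$. So the Schreier graph has at least two ends.
\end{proof}

\subsection{Gluing along patterns}

Fix a good group $G$. We now describe a way of gluing copies of $Y$ along edges.

\begin{definition}
A \emph{pattern} consists of the following data:
\begin{itemize}
\item a finite set $\Lambda$ and finite connected subgraphs $P_i \subset \Z\Lambda$, called \emph{pieces}, indexed by a finite set $I$; the set of labels of $P_i$ is denoted by $\Lambda_i$, and these sets cover $\Lambda$;
\item injections $\iota_i:\Lambda_i \to \Omega$, and graph maps $f_i:P_i \to Y$ which preserve orientations and send edges labelled $\lambda$ to edges labelled $\iota_i(\lambda)$;
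\item for each $\lambda \in \Lambda$, a tree $T_\lambda$ with vertex set $\{i \mid \lambda \in \Lambda_i\}$, and for each edge $ij$ of $T_\lambda$ a common edge $\epsilon_{ij}$ of $P_i$ and $P_j$ labelled $\lambda$.
\end{itemize}
We require that $|\Lambda_i \cap \Lambda_j| \leq 1$ for $i \neq j$, and that the union $T$ of the trees $T_\lambda$ be a connected graph on $I$.
\end{definition}

Given a pattern, choose for each edge $ij$ of $T$ elements $x_{ij},x_{ji} \in G$ such that $f_i(\epsilon_{ij})=x_{ij}e$ and $f_j(\epsilon_{ij})=x_{ji}e$. Fix $i_0 \in I$. Let $G'$ be the free product of $G$ with the free group on letters $y_i$, $i \neq i_0$, and put $y_{i_0}=1$. Set
$$\ell_{ij}=x_{ij}^{-1}y_i^{-1}y_jx_{ji}, \qquad F=\langle \ell_{ij} \mid ij \text{ an edge of } T \rangle, \qquad H'=\langle H,F \rangle.$$
Notice that $\ell_{ji}=\ell_{ij}^{-1}$, and that $G'=\langle G,F \rangle$ because $T$ is connected.

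\begin{lemma}\label{lem:malnormal}
The group $F$ is freely generated by the $\ell_{ij}$, one for each edge of $T$, and $H'=H \ast F$. The subgroup $H'$ is malnormal and quasiconvex in $G'$, and $H'xH' \cap G=HxH$ for every $x \in G$.
\end{lemma}

\begin{proof}
Let $G''$ be defined like $G'$, but with a free letter $y_i$ for every $i \in I$. The map $y_i \mapsto y_{i_0}^{-1}y_i$ identifies $G'$ with a free factor of $G''$ and respects the formula for $\ell_{ij}$. So it is enough to work in $G''$. We construct the coset space of $H'$ explicitly, in the manner of Stallings \cite{Sta83}.

Start with the $G$-set $Z_0=\Omega \sqcup (G \times \Lambda)$, and let $y_i$ send $\iota_i(\lambda)$ to $(1,\lambda)$ for each $\lambda \in \Lambda_i$. Whenever $y_i$ or $y_i^{-1}$ is undefined at a point, define its value to be a point of a new free $G$-orbit, and repeat indefinitely. The result is a transitive $G''$-set $Z$, made of $Z_0$ and of hanging trees of free $G$-orbits.

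By covering theory, the stabiliser of the point $[1]$ is the fundamental group of the following graph of groups. There is one vertex with group $H$, and one vertex with trivial group for each $\lambda$; the latter is joined to the former by one edge for each $i$ with $\lambda \in \Lambda_i$. The loops formed by the pairs of edges $i,j$ which are adjacent in some $T_\lambda$ freely generate the fundamental group of the underlying graph. The element $\ell_{ij}$ represents such a loop, up to multiplication on both sides by elements of $H$. Hence the stabiliser is $H'=H \ast F$, and $Z=G''/H'$. In particular $H' \cap G=H$.

Write elements of $G''$ as reduced words in the $y_i^{\pm 1}$ and elements of $G$. Such a word traces a path in $Z$ from any starting point, and this path never returns from a hanging tree. So it stays in $Z_0$ if it starts and ends in $Z_0$, or if it is closed and the word is cyclically reduced.

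\begin{claim}\label{claim:two}
Suppose that a reduced word traces paths in $Z_0$ from two distinct points. Then no positive letter $y_i$ of this word is followed, immediately or later, by another $y$-letter along these paths.
\end{claim}

Just after the letter $y_i$, the two paths are at $(1,\lambda)$ and $(1,\mu)$, with $\lambda \neq \mu$ in $\Lambda_i$. The only way to leave $G \times \{\lambda\}$ within $Z_0$ is to apply some $y_j^{-1}$ at the point $(1,\lambda)$, with $\lambda \in \Lambda_j$. The same holds for $\mu$. As the word is reduced, $j \neq i$. This contradicts $|\Lambda_i \cap \Lambda_j| \leq 1$ and proves the claim.

Suppose that $w \neq 1$ fixes two points of $Z$. Up to conjugation and inversion, either $w \in G$, or $w$ is cyclically reduced and contains a positive letter $y_i$. The first case is impossible, because $H$ is malnormal in $G$ and the $G$-orbits other than $\Omega$ are free. The second contradicts Claim \ref{claim:two} applied to $w^2$. So $H'$ is malnormal.

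Next, let $x \in G \setminus H$ and $x' \in H'xH' \cap G$. Some $w \in H'$ sends the two points $[1],[x]$ to $[1],[x']$. If $w \notin G$, its first $y$-letter is positive since it leaves $\Omega$, and is followed by another since the paths return to $\Omega$. This contradicts Claim \ref{claim:two}. So $w \in H$ and $x' \in HxH$.

Finally, a geodesic word representing an element of $H'$ traces a loop in $Z_0$ based at $[1]$. Its $G$-syllables are trivial in $G \times \Lambda$. In $\Omega$, they are geodesic words joining points of the finite set $\{[1]\} \cup \bigcup_i \iota_i(\Lambda_i)$. Since $H$ is quasiconvex in $G$, the loop stays at bounded distance from $[1]$. So $H'$ is quasiconvex.
\end{proof}

\begin{lemma}\label{lem:cocycle}
The cocycle $c$ extends to a cocycle $c':G' \to \Z[G'/H']$ which vanishes on $F$.
\end{lemma}

\begin{proof}
View $\Omega$ as a subset of $G'/H'$. If $ij$ is an edge of $T_\lambda$, then
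$$y_i\iota_i(\lambda)=y_ix_{ij}H'=y_jx_{ji}H'=y_j\iota_j(\lambda).$$
So this coset depends only on $\lambda$, and it defines a linear map $\Z\Lambda \to \Z[G'/H']$. Let $\theta$ be an affine map with this linear part. The vector $\theta(v)-y_if_i(v)$ does not change when $v$ moves along an edge of $P_i$, so it is independent of the vertex $v \in P_i$. Choose the constant term of $\theta$ so that this vector is zero for $i=i_0$, and define $c'(y_i)$ to be this vector. In the resulting affine action, $y_i \cdot f_i(v)=\theta(v)$. Taking for $v$ the initial vertex of $\epsilon_{ij}$, we get $y_ix_{ij} \cdot 0=\theta(v)=y_jx_{ji} \cdot 0$. So $\ell_{ij}$ fixes $0$.
\end{proof}

\begin{prop}\label{prop:gluing}
Let $z$ belong to a free basis of $F$, and let $d \in L \setminus \{1\}$. There is a homomorphism $\pi:G' \to \bar{G}$ such that $\bar{G}=\pi(G)$ is good, $\pi(F) \leq L$, and $\pi(z)$ is conjugate to $d$.
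\end{prop}

\begin{proof}
The group $G'$ is hyperbolic. By Lemma \ref{lem:malnormal}, Theorem \ref{thm:filling} applies to $(G',H')$ with $E=\{1,r,r^{-1},u\}$, and provides a finite set $\Phi \subset H' \setminus \{1\}$. Write $H'=(L \ast F) \ast \langle s,t \rangle$, and let $\Sigma$ be the set of non-trivial syllables from $L \ast F$ occurring in elements of $\Phi$.

Let $z=z_1,\ldots,z_k$ be a free basis of $F$. The endomorphism $\alpha$ of $L \ast F$ which fixes $L$ and sends each $z_j$ to $z_jdz_j^{-1}$ is injective, by normal forms. Since $L$ is a non-abelian free group, there is a retraction $\beta:L \ast F \to L$ which kills no element of the finite set $\alpha(\Sigma)$. (By Baumslag's lemma \cite{Bau62}, it suffices to send the $z_j$, one after the other, to high powers of suitable elements of $L$.) Extend $\beta\alpha$ by the identity on $\langle s,t \rangle$. This gives a retraction $\rho:H' \to H$ whose kernel misses $\Phi$, such that $\rho(F) \leq L$ and $\rho(z)$ is conjugate to $d$.

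Let $\pi:G' \to \bar{G}=G'/\ncl{\ker\rho}$. Then $\pi$ agrees with $\rho$ on $H'$, and $\bar{G}=\pi(G)$ because $G'=\langle G,F \rangle$. By Theorem \ref{thm:filling}(i), $H$ embeds in $\bar{G}$ and $\bar{G}$ is hyperbolic relative to $H$. So $\bar{G}$ is hyperbolic and $H$ is malnormal and quasiconvex. Condition (A2) follows from Lemma \ref{lem:malnormal} and Theorem \ref{thm:filling}(ii).

For (A3), push $c'$ forward to obtain an affine action of $G'$ on $\Z[\bar{G}/H]$. The kernel of $\pi$ is normally generated by the elements $z_j\rho(z_j)^{-1}$. They have trivial linear part, and they fix $0$ because $c'$ vanishes on $F$ and on $L$. So they act trivially, and the cocycle descends to $\bar{G}$.
\end{proof}

\subsection{Two patterns}

Our first pattern is a tripod.

\begin{lemma}\label{lem:tripod}
Let $G$ be good, and let $k \in G \setminus H$ satisfy $c(k)=0$. Then $G$ has a good quotient in which $k \in \ncl{L}$.
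\end{lemma}

\begin{proof}
Let $\Lambda$ have three elements, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the three edges with initial vertex $0$. Take the pieces $P_1=\epsilon_3 \cup \epsilon_1$, $P_2=\epsilon_1 \cup \epsilon_2$ and $P_3=\epsilon_2 \cup \epsilon_3$. The edges $e$ and $ke$ both start at $0$ and have distinct labels, so we may set
$$f_1(\epsilon_3)=f_2(\epsilon_1)=f_3(\epsilon_3)=e, \qquad f_1(\epsilon_1)=f_2(\epsilon_2)=f_3(\epsilon_2)=ke.$$
This is a pattern in which $T$ is a triangle, and
$$\ell_{12}=k^{-1}y_1^{-1}y_2, \qquad \ell_{23}=k^{-1}y_2^{-1}y_3k, \qquad \ell_{31}=y_3^{-1}y_1.$$
Killing these three elements kills $k$, so $k \in \ncl{F}$. Now apply Proposition \ref{prop:gluing} with any $z$ and $d$.
\end{proof}

Our second pattern is dual to a drawing of a complete bipartite graph.

\begin{lemma}\label{lem:bipartite}
Let $G$ be good, $g \in G \setminus \{1\}$ and $d \in L \setminus \{1\}$. Then $G$ has a good quotient in which $d \in \ncl{g}$.
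\end{lemma}

\begin{proof}
By malnormality, we may replace $g$ by a conjugate outside $H$. Then $e$ and $ge$ have distinct labels $[1]$ and $[g]$. By Lemma \ref{lem:Y}(ii), we can choose an endpoint of $e$ and an endpoint of $ge$ which have the same $[1]$-coordinate and the same $[g]$-coordinate. Join them by a geodesic. By Lemma \ref{lem:Y}(iii), we obtain a path $p=e_1 \cdots e_n$ in $Y$ with pairwise distinct labels, where $n \geq 2$, $e_1=e$ and $e_n=ge$. Its edges may be traversed in either direction.

Take a strictly convex plane polygon with vertices $q_i$, $i \in \Z/2n\Z$, in anticlockwise order. Let $\Lambda$ be the set of segments $[q_i,q_j]$ with $i$ even and $j$ odd, directed from $q_i$ to $q_j$. Choose the polygon generically, so that no interior point lies on three segments. The \emph{type} of $[q_i,q_j]$ is the integer $m \in \{1,\ldots,n\}$ such that $i-j \equiv 2m-1 \pmod{2n}$. Each vertex lies on one segment of each type. The types $1,\ldots,n$ appear in clockwise order around an even vertex, and in anticlockwise order around an odd one. So, near every vertex $q_i$, there is a short arc $\gamma_i$ which crosses the segments at $q_i$ in the order of their types, each one from left to right.

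Define the \emph{positive side} of the line containing a segment of type $m$ to be its right side if $p$ traverses $e_m$ positively, and its left side otherwise. Send each region of the complement of these lines to the sum, in $\Z\Lambda$, of the segments having this region on their positive side. We define two kinds of pieces.
\begin{itemize}
\item For a vertex $q_i$, the regions met by $\gamma_i$ form a path $P_i$. By our choice of sides, there is an orientation-preserving isomorphism $f_i:P_i \to p$ which sends the edge labelled by the segment of type $m$ to $e_m$.
\item For an interior point where two segments cross, the four surrounding regions form the boundary of a square. We map it onto the boundary of $\sigma$, preserving orientations.
\end{itemize}
Thus pieces correspond to points of the plane, and the labels of a piece are the segments through that point. Two distinct points lie on at most one common segment. Let $T_\lambda$ be the path formed by these points in their order along $\lambda$. Two consecutive pieces share the edge which joins the two regions bordering $\lambda$ between them. The graph $T$ is the drawing itself, which is connected. So we have a pattern.

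Each side $[q_i,q_{i+1}]$ of the polygon belongs to $\Lambda$ and contains no crossing, so it is an edge of $T$. It has type $n$ if $i$ is even and type $1$ if $i$ is odd. As $e_n=ge$ and $e_1=e$, we may choose the elements $x_{ij}$ so that
$$\ell_{i,i+1}=\begin{cases} g^{-1}y_i^{-1}y_{i+1}\,g & \text{if $i$ is even,} \\ y_i^{-1}y_{i+1} & \text{if $i$ is odd.} \end{cases}$$
The element $z=\ell_{0,1}\ell_{1,2} \cdots \ell_{2n-1,0}$ is a product of distinct free generators of $F$, so it belongs to a free basis. Modulo $g$, the product telescopes to $1$, so $z \in \ncl{g}$. In the good quotient given by Proposition \ref{prop:gluing}, $z$ is conjugate to $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
In any admissible group, the elements $r$ and $t^{-1}r^{-2}s$ lie outside $H$ by (A2). They are killed by $c$, since $c(r^{-1}s)=[1]=c(rt)$. Applying Lemma \ref{lem:tripod} twice to $G_0$, we get a good group $G_1$ in which both lie in $\ncl{L}$. Then $G_1/\ncl{L}$ is cyclic, generated by $s$.

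Enumerate $G_0 \times \{a,b\}$ as $(g_m,d_m)_{m \geq 1}$. If $g_m$ is trivial in $G_m$, set $G_{m+1}=G_m$. Otherwise, let $G_{m+1}$ be a good quotient of $G_m$ in which $d_m \in \ncl{g_m}$, as given by Lemma \ref{lem:bipartite}. The direct limit $G$ is admissible, so it satisfies (i) and (ii) by Proposition \ref{prop:admissible}. Every non-trivial normal subgroup of $G$ contains $a$ and $b$, so every proper quotient of $G$ is cyclic.

In particular, only countably many finitely generated groups embed in quotients of $G$, so $G$ is not SQ-universal. But acylindrically hyperbolic groups are SQ-universal \cite{DGO17,Osi16}, and a group with an SQ-universal subgroup of finite index is SQ-universal \cite{Neu73}. Hence no finite-index subgroup of $G$ is acylindrically hyperbolic.
\end{proof}

The group $G$ is a direct limit of hyperbolic groups but is not hyperbolic, so it is not finitely presented. Its cube complex is not locally finite either, because the infinite group $L$ fixes a vertex while no non-trivial element stabilises two hyperplanes. This leaves two natural problems.

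\begin{question}
Is a finitely presented group with a malnormal codimension-one subgroup acylindrically hyperbolic or virtually cyclic?
\end{question}

\begin{question}
Do Theorems \ref{thm:main} and \ref{thm:acyl} hold for all locally finite CAT(0) cube complexes?
\end{question}

\end{document}
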